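# Optimistic Learning Stabilizes Exactly the Harmonic Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the Nash equilibria of finite multiplayer games that are stable under Optimistic Follow-the-Regularized-Leader (OFTRL). A regular equilibrium with irreducible Jacobian is stable for all regularizers, uniformly over small stepsizes, *if and only if* the game restricted to its support is harmonic. Convergence is then linear. The converse direction is a rigidity theorem: unless the restricted game satisfies an exact weighted Minty equality, with weights of either sign, the equilibrium is unstable for *almost every* regularizer. This holds even when the linearized game is zero-sum. The proof uses perturbations of the regularizer to recover a global conservation law from a single periodic orbit. The same characterization holds for Extragradient FTRL and for the continuous-time flow.

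## 1 Introduction

For standard regularized learning, the stable and attracting states of a finite game are its strict Nash equilibria (Mertikopoulos and Sandholm, 2016; Flokas et al., 2020; Giannou et al., 2021). Optimism enlarges this class. Optimistic multiplicative weights converges to mixed equilibria of two-player zero-sum games (Daskalakis and Panageas, 2019; Wei et al., 2021). Legacci et al. (2024) showed that optimistic and extragradient FTRL approach equilibrium in all multiplayer *harmonic* games, and Lazarsfeld et al. (2026) obtained a linear rate under a regularity condition.

These results give sufficient conditions. Their proofs use an energy that is exactly conserved in continuous time and that optimism slowly dissipates. Lazarsfeld et al. ask more broadly which properties of a multiplayer game make fast last-iterate convergence possible. Conservation is a strong property, and one might expect a weaker one to suffice. This leads to our question:

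> *Which equilibria does optimism stabilize, and is harmonic structure necessary?*

### 1.1 Our Contributions and Techniques

**A characterization of stable equilibria.** We answer the question for regular equilibria of any support whose Jacobian is irreducible. Irreducibility is automatic when at most three players randomize.

**Theorem 1 (Informal).** *The equilibrium $w^\star$ is stable under OFTRL for all regularizers if and only if the game is harmonic on the support of $w^\star$. In that case, for nearby starting points,*
$$\|w_t-w^\star\|\le C\|w_0-w^\star\|\,e^{-\gamma\eta^2t}.$$

Strict equilibria are the case of a one-point support. Stability here means that one neighborhood works for all small stepsizes $\eta$.

**Almost every regularizer detects the failure.** Suppose the restricted game satisfies no weighted Minty equality, even with signed weights. Then almost every polynomial perturbation of any given regularizer makes $w^\star$ unstable (Theorem 2). If an equality holds with weights of both signs, then every regularizer is unstable for suitable ratios of the players' stepsizes. Both conclusions apply to every discretization that follows the FTRL flow on bounded time intervals.

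**Recovering the energy from one orbit.** The Jacobian cannot decide stability: two games with the same skew-symmetric Jacobian can fall on opposite sides of Theorem 1 (Example 4). We instead show that stability under many regularizers forces a periodic orbit to survive every small change of regularizer. We then put a kink in the derivative of one player's choice map and track which quantities lose smoothness. This identifies the orbit's adjoint solution with the gradient of a harmonic energy.

### 1.2 Related Work

**Harmonic games.** The class is due to Candogan et al. (2011) and, with weights, to Abdou et al. (2022). Legacci et al. (2024) proved its variational characterization and the recurrence of the FTRL flow. Our convergence proof adapts the energy dissipation argument of Lazarsfeld et al. (2026) to boundary equilibria of games that need not be globally harmonic. Our main contribution is the converse.

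**Spectral conditions.** The closest necessary condition is that of So and Ma (2025). They require the preconditioned Jacobian to have imaginary spectrum for all regularizers, and relate this to Pareto optimality and smoothed best responses. Hadiji and Sachs (2026) give spectral criteria for optimistic exponential weights in bimatrix games at fixed stepsizes. We determine what happens when the spectral test is passed.

**Evolutionary dynamics.** Hofbauer (1996) studied the nonlinear stability of the volume-preserving bimatrix replicator dynamics. Hofbauer and Sigmund (1998) raised the question of whether an isolated interior equilibrium can be stable only in a rescaled zero-sum game. Corollary 3 proves this statement for every bimatrix game and almost every regularizer near entropy. It makes no claim about entropy itself. For stable *sets*, see Boone and Mertikopoulos (2023) and Abbadi et al. (2026).

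**Tools.** We use Poincaré–Dulac normal forms (Arnold, 1988), Lyapunov–Schmidt reduction for periodic orbits (Golubitsky and Schaeffer, 1985), and Ważewski's retraction argument (Hartman, 1964). Our narrow perturbations resemble the needle variations of optimal control.

## 2 Preliminaries and Setting

### 2.1 Harmonic Games

Player $i\in[N]$ has a finite action set $\mathcal A_i$ and a mixed strategy $w_i\in\Delta(\mathcal A_i)$. Let $\mathcal W=\prod_i\Delta(\mathcal A_i)$. The vector $G_i(w)\in\mathbb R^{\mathcal A_i}$ lists the expected losses of player $i$'s actions. It is independent of $w_i$ and affine in each other $w_j$.

We use the variational definition of Legacci et al. (2024, Proposition A.4). The game is *harmonic* if there are $m_i>0$ and $w'\in\operatorname{relint}\mathcal W$ with
$$\sum_i m_i\langle G_i(w),w_i-w_i'\rangle=0\qquad\text{for all }w\in\mathcal W.$$

### 2.2 Regular Equilibria

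Fix a Nash equilibrium $w^\star$ with supports $S_i$. Let $I=\{i:|S_i|\ge2\}$ be the set of mixing players, and put
$$V_i=\Big\{x_i\in\mathbb R^{S_i}:\sum_\alpha x_{i\alpha}=0\Big\},\qquad V=\bigoplus_{i\in I}V_i,\qquad n=\dim V.$$
With $\Pi$ the orthogonal projection onto $V$, define
$$g(x)=-\Pi G(w^\star+x),\qquad J=Dg(0).$$
Then $g(0)=0$, and the diagonal blocks $J_{ii}$ vanish.

The equilibrium is *regular* if every action outside its support is strictly suboptimal and $J$ is invertible. In almost every game all equilibria are regular (Harsanyi, 1973).

It is *irreducible* if the digraph on $I$ with edges $\{(i,j):J_{ij}\ne0\}$ is strongly connected. Strict equilibria count as regular and irreducible. At a regular equilibrium, each strongly connected component has at least two players, since otherwise a block triangular form of $J$ has a zero diagonal block. So regularity implies irreducibility when $|I|\le3$.

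Call $w^\star$ *signed-harmonic* if there are nonzero real numbers $(m_i)_{i\in I}$ with
$$\sum_{i\in I}m_i\langle x_i,g_i(x)\rangle=0\qquad\text{for all }x\in V.\tag{MEQ}$$
Call it *harmonic* if the $m_i$ can be taken positive.

For regular $w^\star$, this last property says exactly that the game restricted to $\prod_iS_i$ is harmonic. Indeed, write the center of the restricted game as $w^\star+x'$. The linear terms of $\sum_i m_i\langle g_i(x),x_i-x_i'\rangle\equiv0$ force $x'=0$, because $J$ is invertible.

## 3 A Local View of Optimistic and Extragradient FTRL

### 3.1 Regularizers and Updates

A regularizer $Q=\sum_iQ_i$ is *admissible* if each $Q_i$ is strongly convex on the simplex and
$$Q_i(w_i)=c_i\sum_\alpha w_{i\alpha}\log w_{i\alpha}+\psi_i(w_i),\qquad c_i>0,\quad\psi_i\in C^\infty(\mathbb R^{\mathcal A_i}).$$
Giving the players different stepsizes amounts to rescaling the $Q_i$.

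The choice map $\Phi(z)=\arg\max_{w\in\mathcal W}\{\langle z,w\rangle-Q(w)\}$ is Lipschitz and takes interior values. Starting from an interior point $w_0=\Phi(z_0)$, and with $w_t=\Phi(z_t)$, we consider
$$
\begin{aligned}
&\text{FTRL flow:}&&\dot z_t=-G(w_t),\\
&\text{OFTRL:}&&z_{t+1}=z_t-2\eta G(w_t)+\eta G(w_{t-1}),\qquad w_{-1}=w_0,\\
&\text{EGFTRL:}&&z_{t+1/2}=z_t-\eta G(w_t),\qquad z_{t+1}=z_t-\eta G(w_{t+1/2}).
\end{aligned}
$$

The equilibrium is *stable* for the flow if for every $\varepsilon>0$ there is $\delta>0$ such that $\|w_0-w^\star\|<\delta$ implies $\|w_t-w^\star\|\le\varepsilon$ for all $t\ge0$. For a discrete method, we require that some $\delta,\eta_0>0$ give this implication for all $\eta\le\eta_0$.

### 3.2 The Reduced Flow

Let $y^\star$ be the gradient at $0$ of $x\mapsto Q(w^\star+x)$ on $V$. Let $H=\sum_iH_i(y_i)$ be the convex conjugate of
$$\bar Q(x)=Q(w^\star+x)-Q(w^\star)-\langle y^\star,x\rangle.$$
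Near $0$ the function $H$ is smooth, with $H(0)=0$ and $\nabla H(0)=0$. Its Hessian $P=\nabla^2H(0)$ is block diagonal and positive definite.

On the support face, the flow becomes
$$\dot y=X(y):=g(\nabla H(y)),\qquad DX(0)=JP.$$
The field $X$ is divergence-free, since $X_i$ does not depend on $y_i$.

**Lemma 3.1 (Reduction).** *Let $w^\star$ be regular. If it is stable for OFTRL or EGFTRL, then it is stable for the flow. If it is stable for the flow, then $0$ is Lyapunov stable for $X$.*

The proof is in Appendix A.

## 4 Main Result: Stable Equilibria Are Harmonic

**Theorem 1 (Characterization).** *Let $w^\star$ be a regular, irreducible Nash equilibrium of a finite game. The following are equivalent.*

*(a) The game restricted to the support of $w^\star$ is harmonic.*

*(b) For every admissible $Q$ there are $C,\gamma,\delta,\eta_0>0$ such that both OFTRL and EGFTRL satisfy*
$$\|w_t-w^\star\|\le C\|w_0-w^\star\|\,e^{-\gamma\eta^2t}\qquad\text{for all }t\ge0,$$
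*whenever $\|w_0-w^\star\|\le\delta$ and $0<\eta\le\eta_0$.*

*(c) For every admissible $Q$, the equilibrium is stable for at least one of OFTRL and EGFTRL.*

*(d) For every admissible $Q$, the equilibrium is stable for the FTRL flow.*

The converse direction holds in a stronger form.

**Theorem 2 (Generic instability).** *Let $w^\star$ be regular and irreducible, and let $Q$ be admissible.*

*(i) Suppose $w^\star$ is not signed-harmonic. There is an integer $K$, depending only on the game and $w^\star$, with the following property. For Lebesgue-almost every tuple of polynomials $\varphi_i(w_i)$ of degree at most $K$ such that $Q+\sum_i\varphi_i$ is admissible, $w^\star$ is unstable for the flow with that regularizer.*

*(ii) Suppose $w^\star$ is signed-harmonic but not harmonic. Then $w^\star$ is unstable for the flow with regularizer $\sum_iQ_i/s_i$, for all $s$ in a nonempty open subset of $(0,\infty)^N$.*

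*In both cases $w^\star$ is also unstable for OFTRL and EGFTRL.*

All small perturbations in (i) are admissible, so destabilizing regularizers lie arbitrarily close to entropy.

**Corollary 3 (Zero–one law for two players).** *Let $w^\star$ be an isolated interior equilibrium of a bimatrix game. If the game is harmonic, then $w^\star$ is stable for every admissible regularizer. Otherwise it is unstable for almost every regularizer, in the sense of Theorem 2(i).*

For two players, harmonicity at $w^\star$ reads $m_1J_{12}=-m_2J_{21}^\top$. This is strategic equivalence to a rescaled zero-sum game.

**Remark (Local implies global).** Suppose $w^\star$ is fully mixed. Then stability near this one point, for all regularizers, makes the entire game harmonic. By Legacci et al. (2024), the flow is then Poincaré recurrent, and optimistic play with small steps approaches the Nash set from every initialization.

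**Remark (Uniformity in the stepsize).** If $JP$ has imaginary spectrum, then EGFTRL has multipliers $1\pm i\eta\omega-\eta^2\omega^2$ on the support face. For each fixed small $\eta$ it therefore attracts some neighborhood of $w^\star$. Theorem 2 shows that the resulting stability disappears as $\eta\to0$: there are starting points arbitrarily close to $w^\star$ whose iterates leave a fixed ball for all small $\eta$. We do not claim that they never return.

In the next two examples each player has two actions, $x_i$ is a unit coordinate on $V_i$, and player $i$ has loss $-x_ig_i(x)$.

**Example 4 (The Jacobian does not decide).** Let
$$g(x)=(x_2,\;x_3-x_1,\;x_4-x_2,\;-x_3+x_1x_2).$$
The Jacobian is skew-symmetric, invertible and irreducible, so $JP$ has imaginary spectrum for every $P$. The quadratic terms of (MEQ) force equal weights, which leaves the term $x_1x_2x_4$. The equilibrium is thus unstable for almost every regularizer. Subtracting $x_2x_4$ from $g_1$ preserves the Jacobian and makes the game harmonic.

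**Example 5 (Regularity is needed).** Let $g(x)=(x_2,\;-x_1-x_3+x_1x_3,\;x_2)$. The Jacobian is irreducible but singular, and the cubic term rules out harmonicity. Write $h_i=H_i'$. The flow conserves $c=y_1-y_3$ and
$$H_2(y_2)+\int_0^{y_1}\big[h_1(s)+h_3(s-c)-h_1(s)h_3(s-c)\big]\,ds.$$
Adding a large multiple of $c^2$ gives a conserved quantity that is positive definite near $0$. So the equilibrium is stable for the flow for every regularizer.

## 5 Overview of the Proof of Theorems 1 and 2

Appendix A proves (a)$\Rightarrow$(b). This section states the ingredients of the converse and then combines them. Throughout, $w^\star$ is regular and irreducible, and $|I|\ge2$.

### 5.1 The Drift Function

Let $\mathcal P$ be the set of block diagonal $P\succ0$ for which $JP$ has simple, purely imaginary eigenvalues $\pm i\omega_j$. Order them so that $\omega_1>\dots>\omega_{n/2}>0$.

Call $P\in\mathcal P$ *nonresonant* if the $\omega_j$ are linearly independent over $\mathbb Q$ and every eigenvector of $JP$ has a nonzero component in every $V_i$.

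**Proposition 5.1 (Generic spectrum).** *For almost every block diagonal $P\succ0$, either $JP$ has an eigenvalue with positive real part or $P$ is nonresonant.*

For $P\in\mathcal P$, choose complex vectors $q,p$ with
$$JPq=i\omega_1q,\qquad p^\top JP=i\omega_1p^\top,\qquad \|q\|=1,\qquad p^\top q=1.$$
For a $2\pi$-periodic curve $y$ in $V$, set
$$\operatorname{amp}(y)=\frac1\pi\int_0^{2\pi}p^\top y(t)e^{-it}\,dt\in\mathbb C.$$
The linear oscillation $y^0(t)=\operatorname{Re}(qe^{it})$ has $\operatorname{amp}(y^0)=1$.

**Lemma 5.2 (Drift function).** *For small $r$, the periodic problem*
$$\omega y'+\rho y=X(ry)/r,\qquad\operatorname{amp}(y)=1$$
*has a unique solution $(y,\omega,\rho)$ near $(y^0,\omega_1,0)$, with $\omega,\rho$ real. The function $\rho=\rho_H(r)$ is smooth. Its $k$-th Taylor coefficient at $0$ is a real-analytic function of the Taylor coefficients of $H$ of orders $2,\dots,k+2$, on the domain $P\in\operatorname{int}\mathcal P$.*

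Thus $\rho_H(r)$ is the damping needed to hold the fastest oscillation at amplitude $r$. We call it *flat* if all its Taylor coefficients vanish.

**Proposition 5.3 (Stability forces zero drift).** *If $P$ is nonresonant and $0$ is Lyapunov stable for $X$, then $\rho_H$ is flat.*

### 5.2 Rigidity

**Proposition 5.4 (Zero drift forces a conservation law).** *Fix a nonresonant $P$. Suppose $\rho_H$ is flat for every polynomial $H(y)=\sum_iH_i(y_i)=\frac12y^\top Py+O(\|y\|^3)$. Then $w^\star$ is signed-harmonic.*

**Proof sketch.** Work in scalar coordinates, with choice maps $x_a=h_a(y_a)$. Analyticity turns flatness into a periodic orbit that persists under all small changes of $h$. The adjoint solution $\lambda$ of this orbit satisfies $\langle\lambda,g(x)\rangle=0$.

Persistence forces the ratio $m_a=\lambda_a'/x_a'$ to agree at the two times when $y_a$ passes through a given value. A kink in $h_b'$ can make $m_a$ lose smoothness at one of these times and not at the other. The coefficient of that singularity must therefore vanish, and this makes $m_a$ constant.

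Hence $\lambda$ is affine in $x$, and $\langle\lambda,g(x)\rangle$ is a multi-affine polynomial vanishing on an arc of the orbit. For a suitable $h$, only the zero polynomial does so. Appendix D gives the full proof.

### 5.3 Combining the Pieces

**Proof of Theorem 2.** By Lemma 3.1 it suffices to prove instability for $X$.

(i) The set $\mathcal P$ is semialgebraic. Up to a null set, it is therefore the union of the finitely many connected components of its interior. Each component contains a nonresonant $P$, by Proposition 5.1.

By Proposition 5.4, on each component some Taylor coefficient of $\rho_H$ is not identically zero as a function of $P$ and the higher coefficients of $H$. Choose $K\ge2$ so that these finitely many functions depend only on coefficients of order at most $K$. Each is analytic on a connected domain, so it is nonzero almost everywhere.

Propositions 5.1 and 5.3 now give instability for almost every choice of the coefficients of $H$ of orders $2,\dots,K$. The Legendre transform relates these coefficients diffeomorphically to those of $\bar Q$. The latter are a surjective affine function of $(\varphi_i)$. This proves (i).

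(ii) The quadratic terms of (MEQ) give $m_iJ_{ij}=-m_jJ_{ji}^\top$. By irreducibility, some pair has $J_{ij}\ne0$ and $m_im_j<0$. For this pair,
$$\operatorname{tr}(J_{ij}P_jJ_{ji}P_i)=-\frac{m_i}{m_j}\operatorname{tr}(J_{ij}P_jJ_{ij}^\top P_i)>0.\tag{1}$$
Dividing $Q_k$ by $s_k$ multiplies $P_k$ by $s_k$. Take $s_i=s_j=1$ and all other $s_k$ small. Then $\operatorname{tr}((JP)^2)>0$, which is an open condition on $s$. The spectrum is not purely imaginary, and $\operatorname{tr}(JP)=0$, so some eigenvalue has positive real part. ∎

**Proof of Theorem 1.** Appendix A gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is immediate. Lemma 3.1 gives (c)$\Rightarrow$(d). Theorem 2 gives (d)$\Rightarrow$(a). ∎

**Proof of Corollary 3.** Here $g$ is linear, so an isolated interior equilibrium is regular, and hence irreducible. Theorems 1 and 2(i) cover all cases except weights of opposite signs. In that case (1) gives instability for every $P$. ∎

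## 6 Conclusion

At regular, irreducible equilibria, the conservation law behind optimistic convergence in harmonic games is also necessary for stability under all regularizers. Two questions are not settled here. The first is whether irreducibility can be removed when four or more players mix. The second is which additional equilibria are stable for one prescribed regularizer.

## A Proofs of the Reduction and the Convergence Rate

### A.1 Local Estimates

Let $\operatorname{off}(w)$ be the total mass outside the supports $S_i$. For $w=\Phi(z)$, put $y=\Pi z-y^\star$.

The optimality conditions give $y=\Pi\nabla Q(w)-y^\star$. This expression involves logarithms of support coordinates only, so it is smooth near $w^\star$. It equals $\nabla\bar Q(x)$ when $w=w^\star+x$ with $x\in V$. Since $w$ lies within $O(\operatorname{off}(w))$ of the support face, on a small ball $U$ about $w^\star$ we have
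$$w-w^\star=\nabla H(y)+O(\operatorname{off}(w)),\qquad-\Pi G(w)=X(y)+O(\operatorname{off}(w)).\tag{2}$$

The optimality conditions also show that $w_{i\alpha}/w_{i\beta}$ is within a constant factor of $\exp((z_{i\alpha}-z_{i\beta})/c_i)$. Shrink $U$ so that $G_{i\alpha}-G_{i\beta}$ is bounded below on $U$ by a positive constant, for all $\alpha\notin S_i$ and $\beta\in S_i$. For OFTRL, telescoping gives
$$z_t=z_0-\eta\sum_{s<t}G(w_s)-\eta\big(G(w_{t-1})-G(w_0)\big).\tag{3}$$
Consequently, there is $b>0$ such that, while play remains in $U$,
$$\operatorname{off}(w_t)\le C\operatorname{off}(w_0)e^{-b\eta t}.\tag{4}$$
The same bound holds for EGFTRL, including its half-steps. It holds for the flow with $t$ in place of $\eta t$.

### A.2 Proof of Lemma 3.1

Both methods agree with Euler's method for the flow up to an $O(\eta)$ cumulative error on bounded time intervals. For OFTRL this follows from (3). By Grönwall's inequality, both converge to the flow on such intervals as $\eta\to0$. This proves the first claim.

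For the second, fix a small $\bar y_0$ and take interior starting points converging to $w^\star+\nabla H(\bar y_0)$. By stability, their trajectories stay in a prescribed small ball inside $U$. By (4), their off-support masses tend to zero uniformly in time. By (2) and Grönwall's inequality, their $y$-coordinates converge to the orbit of $X$ through $\bar y_0$. That orbit therefore stays small. ∎

### A.3 Proof of Theorem 1, (a)$\Rightarrow$(b)

Write $\delta_0=\|w_0-w^\star\|$ and $e_t=\delta_0e^{-b\eta t}$. If $V=\{0\}$, then (4) suffices, so assume $V\ne\{0\}$.

Successive iterates and half-steps are $O(\eta)$ apart. It is therefore enough to prove the bound while play remains in $U$. For small $\delta$ and $\eta_0$, the bound keeps the iterates in the inner half of $U$, and induction then keeps play in $U$ forever.

**Dissipation.** Put $E(y)=\sum_im_iH_i(y_i)$. Near $0$ we have $E\asymp\|y\|^2$, $\nabla^2E\succ0$ and $\|X\|\asymp\|y\|$.

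By (MEQ), $\langle\nabla E,X\rangle=0$. Differentiating along $X$ gives $\langle\nabla E,(DX)X\rangle=-X^\top(\nabla^2E)X$. For $T_\eta(y)=y+\eta X+\eta^2(DX)X$, Taylor expansion then yields
$$E(T_\eta y)=E(y)-\tfrac12\eta^2X^\top(\nabla^2E)X+O(\eta^3\|y\|^2).$$
So the Lipschitz function $\mathcal N=\sqrt E$ satisfies $\mathcal N(T_\eta y)\le(1-3\gamma\eta^2)\mathcal N(y)$, for some $\gamma>0$ and all small $\eta$.

**Comparison.** Let $Y_t$ be the maximum of $\|y_s\|$ over $\max(0,t-3)\le s\le t$. We claim that for $t\ge1$,
$$y_{t+1}=T_\eta(y_t)+O(\eta^3Y_t+\eta e_t).\tag{5}$$
For EGFTRL this follows from (2), (4) and Taylor expansion.

For OFTRL, with $y_{-1}=y_0$,
$$y_{s+1}-y_s=\eta X(y_s)+\eta\big(X(y_s)-X(y_{s-1})\big)+O(\eta e_s).$$
Thus $y_t-y_{t-1}$ and $y_{t-1}-y_{t-2}$ are both $O(\eta Y_t+\eta e_t)$. Substituting back gives $y_t-y_{t-1}=\eta X(y_t)+O(\eta^2Y_t+\eta e_t)$. Expanding $X(y_t)-X(y_{t-1})$ now gives (5).

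**Recursion.** Let $B_t=\max_{s\le t}e^{\gamma\eta^2s}\mathcal N(y_s)$. For small $\eta$, the contraction absorbs the $\eta^3Y_t$ term in (5), and
$$B_{t+1}\le B_t+C\eta\delta_0e^{-b\eta t/2}.$$
Since $B_1\le C\delta_0$, summation gives $B_t\le C'\delta_0$, with $C'$ independent of $\eta$. Equations (2) and (4) finish the proof. ∎

## B Proof of Proposition 5.1: Generic Spectrum

Write $P=RD^{-1}R^\top$, with $R$ block diagonal and invertible and $D=\operatorname{Diag}(d)\succ0$. The map $(R,d)\mapsto P$ is a surjective submersion, so it suffices to treat almost every $(R,d)$.

For almost every $R$, the $n\times n$ matrix $B=R^\top JR$ has a strongly connected digraph. It is invertible and has zero diagonal. The block diagonal matrix $R^\top$ conjugates $JP$ to $BD^{-1}$. The eigenvalues are the roots $\lambda$ of $f(\lambda d)$, where
$$f(\xi)=\det(\operatorname{Diag}(\xi)-B).$$

**1. The polynomial $f$ is irreducible over $\mathbb C$.** This fact is known (cf. Hartfiel and Loewy, 1984), and we include a proof.

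Since $f$ has degree one in each variable, a factorization would split the variables into two groups. For $a,b$ in different groups,
$$0=\partial_a\partial_b\log f=-\Omega_{ab}\Omega_{ba},\qquad\Omega=(\operatorname{Diag}(\xi)-B)^{-1}.$$
The Neumann series of $\Omega_{ab}$ in the variables $1/\xi_c$ is a sum over walks from $a$ to $b$. A shortest path contributes a monomial that no other walk contributes, because the order of its vertices is determined by their distances from $a$. So $\Omega_{ab}\not\equiv0$, and likewise $\Omega_{ba}\not\equiv0$. This is a contradiction.

**2. Eigenvectors have no zero entries.** If an eigenvector of $BD^{-1}$ vanishes in coordinate $a$, then $f(\lambda d)=\partial_af(\lambda d)=0$. By Step 1, the variety $\{f=\partial_af=0\}$ has dimension at most $n-2$. The cone over it lies in a proper algebraic subset of $\mathbb C^n$, so it contains only a null set of real $d$.

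**3. Frequencies are independent.** The trace is zero, so a spectrum that is not purely imaginary contains an eigenvalue with positive real part. We may thus assume that the spectrum is imaginary for a set of $d$ of positive measure. Then $f(\lambda d)$ is even in $\lambda$, and
$$f(\lambda d)=\lambda^n\prod_cd_c+\lambda^{n-2}e(d)+\cdots,\qquad e(d)=-\sum_{a<b}B_{ab}B_{ba}\prod_{c\ne a,b}d_c.$$
On that set, $e(d)/\prod_cd_c=\sum_j\omega_j^2>0$. Hence $B_{ab}B_{ba}\ne0$ for some $a,b$, and $d_a$ does not divide $e$.

The substitution $d\mapsto\lambda d$ is an automorphism of $\mathbb C[\lambda^{\pm1},d]$, and $f(0)\ne0$. By Step 1 and Gauss's lemma, $f(\lambda d)$ is irreducible in $\mathbb C(d)[\lambda]$. Its Galois group therefore acts transitively on the roots $\pm\lambda_j$, and it permutes the pairs.

Extend the $d_a$-adic valuation to the splitting field. By the Newton polygon, exactly one pair of roots has negative valuation.

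Suppose $\sum_jk_j\lambda_j=0$ with integers $k_j$, not all zero. Apply an automorphism that sends a root with nonzero coefficient into that pair. Exactly one term of the resulting relation has negative valuation, which is impossible.

So for each nonzero $k\in\mathbb Z^{n/2}$, the product of $\sum_jk_j\lambda_j$ over all signed permutations of the roots is a nonzero rational function of $d$. Off the zero sets of these countably many functions, the frequencies are rationally independent. In particular they are distinct. ∎

## C The Drift Function and Instability

### C.1 Proof of Lemma 5.2

Put $A=JP$, and use orthonormal coordinates on $V$. For $Z$ near the linear field $A$ in $C^1([-2,2]^n)$, consider the periodic problem
$$\omega y'+\rho y=Z(y),\qquad\operatorname{amp}(y)=1.\tag{6}$$

The operator $\omega_1\partial_t-A$, from periodic $C^1$ to periodic $C^0$, is Fredholm of index zero. Since $\omega_1$ is the largest frequency and is simple, the kernel is spanned by $y^0$ and $(y^0)'$. The range is $\ker\operatorname{amp}$.

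We have $\operatorname{amp}(y^0)=1$ and $\operatorname{amp}((y^0)')=i$. The linearization of (6) in $(y,\omega,\rho)$ is therefore an isomorphism from $\ker\operatorname{amp}\times\mathbb R^2$ onto $C^0$.

The map $(Z,y)\mapsto Z\circ y$ is continuously differentiable into $C^0$. The inverse and implicit function theorems give a neighborhood $\mathcal Z$ of $A$ with these properties:

- Problem (6) has a locally unique solution, which is $C^1$ in $Z\in\mathcal Z$ and has invertible linearization.
- The solution is smooth along smooth families $Z$, and analytic along polynomial families.
- A nearby triple with $\operatorname{amp}(y)=1$ and residual $\epsilon$ is within $O(\epsilon)$ of the solution.

Apply this to $Z_r(y)=X(ry)/r$. Changing $H$ by $O(\|y\|^{k+3})$ changes $Z_r$ by $O(r^{k+1})$ in $C^1$. So the $k$-th coefficient of $\rho_H$ depends only on the coefficients of $H$ of order at most $k+2$, and we may take $H$ polynomial.

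The data $p,q,\omega_1$ can be chosen locally analytic in $P$. Changing the phase of $q$ only translates time. Analyticity follows. ∎

### C.2 Proof of Proposition 5.3

**1. Stability holds in both time directions.** The forward orbit $O$ of a small ball about $0$ is a small open set. Each forward time map sends $O$ into itself and preserves volume, so its image is dense in $O$. It therefore maps the compact set $\overline O$ onto itself. Thus $0$ is also stable for $-X$. In particular, no nonconstant orbit of $X$ or $-X$ converges to $0$.

**2. Normal form.** The frequencies are rationally independent. By the Poincaré–Dulac theorem, for every $L$ there is a polynomial change of coordinates $y=\operatorname{Re}\sum_j\zeta_jq_j+O(\|\zeta\|^2)$, with $q_j$ the eigenvectors and $q_1=q$, in which
$$\dot\zeta_j=\zeta_jF_j(I_1,\dots,I_{n/2})+O(\|\zeta\|^L),\qquad I_j=|\zeta_j|^2.$$
The polynomials $F_j$ are truncations of fixed formal series with $F_j(0)=i\omega_j$. Define the formal series $a_j(s)=2\operatorname{Re}F_j(s,0,\dots,0)$.

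**3. The series $a_1$ vanishes.** Suppose instead that $a_1(s)=cs^k+\cdots$ with $c\ne0$. Reversing time if necessary, assume $c<0$.

Choose an integer $\nu>k$ such that, for every $j\ge2$, the series $a_j-\nu a_1$ has a leading term $\beta_js^{k_j}$ with $\beta_j\ne0$ and $k_j\le k$. Only finitely many $\nu$ fail. Take $L=\nu+2k+2$. For small $s_0$, consider the horn
$$\mathcal K=\{0<I_1\le s_0,\quad I_j\le I_1^\nu\text{ for all }j\ge2\}.$$
In $\mathcal K$ we have $\dot I_1=cI_1^{k+1}(1+o(1))$. On the face $I_j=I_1^\nu$,
$$\frac d{dt}\log\frac{I_j}{I_1^\nu}=\beta_jI_1^{k_j}(1+o(1)).$$
So each such face is crossed transversally. It is crossed outward exactly when $j\in\mathcal O:=\{j\ge2:\beta_j>0\}$. An orbit can leave $\mathcal K$ only through these outward faces.

Fix $\zeta_1$ with $0<I_1<s_0$. Set $\zeta_j=0$ for $j\ge2$ outside $\mathcal O$, and let $(\zeta_j/I_1^{\nu/2})_{j\in\mathcal O}$ range over the closed unit polydisc.

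Suppose all these orbits leave $\mathcal K$. By transversality, the first hitting time of an outward face is continuous. Evaluating $(\zeta_j/I_1^{\nu/2})_{j\in\mathcal O}$ at that time retracts the polydisc onto its boundary, which is impossible. Hence some orbit remains in $\mathcal K$; this is immediate if $\mathcal O$ is empty. That orbit converges to $0$, contradicting Step 1.

**4. Flatness.** Since $a_1=0$, the truncated normal form rotates the circles in the $\zeta_1$-plane. Let $Y(\zeta_1)$ parametrize this plane in the original coordinates.

The amplitude of $t\mapsto Y(\zeta_1e^{it})$ is $\zeta_1+O(|\zeta_1|^2)$. We can thus choose $\zeta_1=r+O(r^2)$ so that it equals $r$. Dividing the curve by $r$ gives an approximate solution of (6) for $Z_r$, with $\rho=0$ and residual $O(r^{L-1})$. So $\rho_H(r)=O(r^{L-1})$ for every $L$. ∎

## D Proof of Proposition 5.4: Rigidity

Choose a block diagonal $R$ with $RR^\top=P$. Replace $x,y,g$ by $R^{-1}x$, $R^\top y$ and $R^\top g(R\,\cdot)$. This preserves the form of the dynamics and each $\langle x_i,g_i(x)\rangle$. In the drift function, it only multiplies $r$ by a constant. We may therefore assume that $P$ is the identity.

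Call an orthonormal basis of $V_i$ *good* if all coordinates of $q_i$ in it are nonzero. Since $q_i\ne0$, the good bases form a nonempty open set.

Fix a good basis for each player, and index the scalar coordinates by $a,b,c\in[n]$. Each $g_a$ is multi-affine and independent of $x_a$.

**Lemma D.1.** *There is a nonzero diagonal matrix $M$ with $\langle Mx,g(x)\rangle=0$ for all $x$.*

### D.1 Proof of Lemma D.1

**1. A periodic orbit for every nearby choice map.** Let $\mathcal B$ consist of the maps $h(y)=(h_a(y_a))_a$ with
$$h_a\in C^1[-2,2],\qquad h_a(0)=0,\qquad h_a'(0)=1,\qquad\sup|h_a'-1|<\varepsilon.$$
This is an open ball in an affine Banach space, and polynomials are dense in it. Put $g^s(x)=g(sx)/s$.

Choose a nondegenerate compact time interval $T$ on which no $y_a^0$ or $(y_a^0)'$ vanishes. This is possible because all coordinates of $q$ are nonzero. The rows of $J$ are independent, so there is $c_0>0$ with
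$$\max_c|J_{bc}-\kappa J_{ac}|\ge c_0(1+|\kappa|)\qquad\text{for all }a\ne b,\ \kappa\in\mathbb R.\tag{7}$$

Take $\varepsilon<1/2$ and $r>0$ so small that the following hold for all $h\in\mathcal B$ and $|s|\le r$:

- The field $g^s\circ h$ belongs to $\mathcal Z$.
- All entries of $Dg^s-J$ have absolute value below $c_0/2$ on $[-3,3]^n$.
- For the solution $y$ of (6), neither $y_a$ nor $y_a'$ vanishes on $T$. Each value in a neighborhood of $y_a(T)$ is taken exactly twice per period, with nonzero derivatives of opposite signs.

For $t\in T$, write $\sigma_at$ for the other time at which $y_a$ takes the value $y_a(t)$.

Let $h\in\mathcal B$ be polynomial. The maps $h^s(y)=h(sy)/s$ belong to $\mathcal B$ for $|s|\le1$. So the value of $\rho$ for the field $g^{rs}\circ h^s$ is analytic in $s\in[-1,1]$. Near $s=0$ it equals $\rho_H(rs)$, where $\nabla H(y)=rh(y/r)$. By hypothesis this function is flat, so it also vanishes at $s=1$.

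By density, $\rho=0$ for $g^r\circ h$ for every $h\in\mathcal B$. The conclusion of the lemma is invariant under scaling, so we now write $g$ for $g^r$. We have obtained periodic solutions
$$\omega y'=g(x),\qquad x=h(y),\qquad\operatorname{amp}(y)=1,$$
depending in a $C^1$ manner on $h\in\mathcal B$. Note that $y$ is $C^2$ in time.

Define $\mathcal Lu=\omega u'-Dg(x)\operatorname{Diag}(h'(y))u$. The map
$$(u,\alpha,\beta)\longmapsto\mathcal Lu+\alpha y'+\beta y\tag{8}$$
is an isomorphism from $\ker\operatorname{amp}\times\mathbb R^2$ onto $C^0$. Differentiating with respect to $h$, and using $\rho\equiv0$, gives
$$\mathcal L\,\delta y+\delta\omega\,y'=Dg(x)\,\delta h(y),\qquad\operatorname{amp}(\delta y)=0.\tag{9}$$

**2. Narrow perturbations.** Let $v$ be the right side of (9). We first show that $\|\delta y\|_\infty\le C\|v\|_{L^1}$.

Take a periodic $u$ with $\omega u'$ equal to $v$ minus its mean, and with $\|u\|_\infty\le C\|v\|_{L^1}$. Subtract a combination of $y$ and $y'$, with coefficients $O(\|v\|_{L^1})$, to arrange $\operatorname{amp}(u)=0$. Then $\|v-\mathcal Lu\|_\infty\le C\|v\|_{L^1}$. Applying the inverse of (8) to $v-\mathcal Lu$ bounds $\delta y-u$, which proves the estimate.

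Fix $t_*\in T$ and a coordinate $c$. Let $\chi$ be a smooth bump of width $\tau$, with $0\le\chi\le1$ and $\chi(y_c(t_*))=1$. For $\delta h=\chi(y_c)e_c$ we have $\|v\|_{L^1}=O(\tau)$. Hence
$$\delta x(t)=\chi(y_c(t))e_c+O(\tau),\qquad\delta(\sigma_at)=O(\tau).\tag{10}$$
The first estimate holds for all $t$, and the second for $t\in T$.

**3. Choosing a generic orbit.** We find a polynomial $h\in\mathcal B$ and a nondegenerate closed interval $T'\subset T$ with two properties:

- **(G1)** $y_b(\sigma_at)\ne y_b(t)$ for all $t\in T'$ and all $a\ne b$.
- **(G2)** No nonzero multi-affine polynomial vanishes on $x(T')$.

Fix $t_0$ in the interior of $T$. For $a\ne b$, put $\Theta=g_b/g_a$ and
$$\phi_{ab}(h)=\Theta(x(t_0))-\Theta(x(\sigma_at_0)).$$
Suppose $\phi_{ab}(h)=0$, and let $\kappa$ be the common value of $\Theta$. Choose $c$ attaining the maximum in (7). At both points,
$$\partial_c\Theta=\frac{\partial_cg_b-\kappa\,\partial_cg_a}{g_a}.$$
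The two numerators have the same nonzero sign, while the denominators have opposite signs. By (10), a sufficiently narrow bump at $y_c(t_0)$ changes $\phi_{ab}$ at a nonzero rate. So the zero set of $\phi_{ab}$ is nowhere dense.

Choose $h$ with all $\phi_{ab}(h)\ne0$. The derivative of $y_b(t)-y_b(\sigma_at)$ at $t_0$ is $y_a'(t_0)\phi_{ab}(h)\ne0$. Thus (G1) holds on some closed interval $T'$ near $t_0$. It continues to hold on an open set $\mathcal B'\subset\mathcal B$.

Now fix $2^n$ distinct times $t_j\in T'$. Each $y_c$ is injective on $T$. By (10), the map $h\mapsto(x(t_j))_j$ is therefore a submersion, and hence an open map.

The configurations of $2^n$ points on which only the zero multi-affine polynomial vanishes form an open dense set. Indeed, they are defined by a nonvanishing determinant, and the vertices of a cube are an example. So (G2) holds on a nonempty open subset of $\mathcal B'$. This subset contains a polynomial.

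**4. The adjoint solution.** For any $h\in\mathcal B$, let $\Lambda$ be the $\beta$-component of the inverse of (8). Then $\Lambda(y)=1$, $\Lambda(y')=0$, and $\Lambda$ annihilates $\mathcal L(\ker\operatorname{amp})$. By (9) and uniform approximation,
$$\Lambda\big(Dg(x)e_a\,\chi(y_a)\big)=0\qquad\text{for all continuous }\chi\text{ with }\chi(0)=0.\tag{11}$$

We have $\mathcal Ly'=0$. Also
$$\mathcal Ly=\omega y'-\sum_aDg(x)e_a\,y_ah_a'(y_a),$$
so $\Lambda(\mathcal Ly)=0$ by (11). Since $y$, $y'$ and $\ker\operatorname{amp}$ span $C^1$, it follows that $\Lambda\circ\mathcal L=0$.

The vector measure representing $\Lambda$ thus solves the adjoint equation in distributions. It therefore has a nonzero periodic $C^1$ density $\lambda$, with
$$\omega\lambda_a'=-h_a'(y_a)u_a,\qquad u_a:=\sum_c\lambda_c\,\partial_ag_c(x).\tag{12}$$
The functional $\Lambda$ is norm-continuous in $h$. So $\lambda$ is continuous in $h$ in $L^1$, and then in the uniform norm by (12).

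The function $\langle\lambda,y'\rangle$ is constant by (12), and its integral is zero. Hence
$$\langle\lambda(t),g(x(t))\rangle=0\qquad\text{for all }t.\tag{13}$$

Where $g_a(x)\ne0$, define the $C^1$ function $m_a=-u_a/g_a(x)$. Equation (12) becomes
$$\lambda_a'=m_ax_a'.\tag{14}$$
Change variables from $t$ to $y_a$ in (11), with $\chi$ supported near $y_a(T)$. The two branches have derivatives of opposite signs, so
$$m_a(t)=m_a(\sigma_at)\qquad\text{for }t\in T.\tag{15}$$

Finally, differentiate $u_a+m_ag_a(x)=0$ on $T$ and use (14). This gives
$$g_a(x)\,m_a'=-\sum_{b\ne a}F_{ab}\,x_b',\tag{16}$$
where
$$F_{ab}=m_a\,\partial_bg_a+m_b\,\partial_ag_b+\sum_c\lambda_c\,\partial_a\partial_bg_c.$$
There is no term with $b=a$, because $\partial_ag_a=0$ and $g$ is multi-affine. Each $F_{ab}$ is $C^1$ in $t$ and jointly continuous in $(h,t)$.

**5. A kink forces $F_{ab}=0$.** Fix the polynomial $h$ from Step 3, an interior time $t_*\in T'$, and indices $a\ne b$. Let $v_*=y_b(t_*)\ne0$.

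Add to $h_b$ the function $\theta(\xi-v_*)_+^2$ if $v_*>0$, or $\theta(v_*-\xi)_+^2$ if $v_*<0$. For small $\theta\ne0$, the perturbed map lies in $\mathcal B'$. Its orbit crosses the level $y_b=v_*$ at a time $t_\theta\in T'$, and $t_\theta\to t_*$ as $\theta\to0$.

By (G1), $y_b\ne v_*$ near the time $\sigma_at_\theta$. There the equations for $y$ and $\lambda$ have smooth coefficients, so $m_a$ is smooth. The map $\sigma_a$ is $C^2$, because $y_a$ is. By (15), $m_a$ is $C^2$ near $t_\theta$.

For $c\ne b$, the coordinate $x_c=h_c(y_c)$ is $C^2$. So (16) shows that $F_{ab}x_b'$ is $C^1$ near $t_\theta$.

However, $x_b'=h_b'(y_b)y_b'$ is not differentiable at $t_\theta$, since $h_b'$ has a kink at $v_*$ and $y_b'\ne0$. This forces $F_{ab}(t_\theta)=0$. Letting $\theta\to0$ gives $F_{ab}(t_*)=0$ for the unperturbed $h$.

**6. The conservation law.** By Step 5 and (16), each $m_a$ is constant on $T'$. By (14), $\lambda_a=m_ax_a+\mu_a$ on $T'$ for some constants $\mu_a$. Equation (13) says that
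$$\sum_a(m_ax_a+\mu_a)g_a(x)$$
vanishes on $x(T')$. This polynomial is multi-affine, so it vanishes identically by (G2).

Its linear part is $\mu^\top Jx$, so $\mu=0$. If also $m=0$, then $\lambda$ vanishes on $T'$, and hence everywhere by (12). This contradicts $\Lambda(y)=1$. So $M=\operatorname{Diag}(m_a)$ is nonzero, which proves Lemma D.1. ∎

### D.2 From Coordinates to Players

The quadratic terms in Lemma D.1 give $MJ+J^\top M=0$. Hence $J^\top Mq=-i\omega_1Mq$.

The vector $Mq$ is nonzero, because $q$ has no zero coordinate. The eigenvalue is simple, so $Mq=c\bar p$ for some $c\ne0$. Moreover, $c=\bar q^\top Mq$ is real. Rescale $M$ so that $Mq=\bar p$. Its diagonal entries are then $\bar p_a/q_a$. In particular, the block $M_j$ depends only on the basis chosen for $V_j$.

Now vary the good basis of one player $i$, keeping the other bases fixed. We have
$$M_iJ_{ij}=-J_{ji}^\top M_j\qquad\text{for all }j\ne i.$$
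The block row $(J_{ij})_{j\ne i}$ is onto $V_i$, since $J$ is invertible and $J_{ii}=0$. These equations therefore determine the operator $M_i$, which does not change as its basis varies.

Thus $M_i$ is diagonal in every basis from an open set of orthonormal bases. It follows that $M_i$ is a scalar $m_i$ times the identity.

Finally, $m_iJ_{ij}=-m_jJ_{ji}^\top$. If $m_i\ne0$ and $J_{ij}\ne0$, then $m_j\ne0$. Since $M\ne0$, irreducibility makes every $m_i$ nonzero. This is (MEQ). ∎

## References

- Abbadi, O., Laraki, R., and Mertikopoulos, P. (2026). What preferences can—and cannot—predict in multi-agent online learning. arXiv:2608.13810.
- Abdou, J., Pnevmatikos, N., Scarsini, M., and Venel, X. (2022). Decomposition of games: Some strategic considerations. *Mathematics of Operations Research*, 47.
- Arnold, V. I. (1988). *Geometrical Methods in the Theory of Ordinary Differential Equations*. Springer.
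- Boone, V. and Mertikopoulos, P. (2023). The equivalence of dynamic and strategic stability under regularized learning in games. arXiv:2311.02407.
- Candogan, O., Menache, I., Ozdaglar, A., and Parrilo, P. A. (2011). Flows and decompositions of games: Harmonic and potential games. *Mathematics of Operations Research*, 36.
- Daskalakis, C. and Panageas, I. (2019). Last-iterate convergence: Zero-sum games and constrained min-max optimization. *ITCS*.
- Flokas, L., Vlatakis-Gkaragkounis, E.-V., Lianeas, T., Mertikopoulos, P., and Piliouras, G. (2020). No-regret learning and mixed Nash equilibria: They do not mix. arXiv:2010.09514.
- Giannou, A., Vlatakis-Gkaragkounis, E.-V., and Mertikopoulos, P. (2021). Survival of the strictest: Stable and unstable equilibria under regularized learning with partial information. arXiv:2101.04667.
- Golubitsky, M. and Schaeffer, D. G. (1985). *Singularities and Groups in Bifurcation Theory, Volume I*. Springer.
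- Hadiji, H. and Sachs, S. (2026). Stability and convergence of optimistic exponential weights with asymmetric step sizes in bimatrix games. arXiv:2607.07517.
- Harsanyi, J. C. (1973). Oddness of the number of equilibrium points: A new proof. *International Journal of Game Theory*, 2.
- Hartfiel, D. J. and Loewy, R. (1984). On matrices having equal corresponding principal minors. *Linear Algebra and its Applications*, 58.
- Hartman, P. (1964). *Ordinary Differential Equations*. Wiley.
- Hofbauer, J. (1996). Evolutionary dynamics for bimatrix games: A Hamiltonian system? *Journal of Mathematical Biology*, 34.
- Hofbauer, J. and Sigmund, K. (1998). *Evolutionary Games and Population Dynamics*. Cambridge University Press.
- Lazarsfeld, J., Barakat, A., Abernethy, J., Muthukumar, V., Piliouras, G., Wibisono, A., and Ziani, J. (2026). Linear last-iterate convergence rates for optimistic learning in harmonic games. arXiv:2610.18560.
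- Legacci, D., Mertikopoulos, P., Papadimitriou, C. H., Piliouras, G., and Pradelski, B. S. R. (2024). No-regret learning in harmonic games: Extrapolation in the face of conflicting interests. arXiv:2412.20203.
- Mertikopoulos, P. and Sandholm, W. H. (2016). Learning in games via reinforcement and regularization. *Mathematics of Operations Research*, 41.
- So, G. and Ma, Y.-A. (2025). Learnable mixed Nash equilibria are collectively rational. arXiv:2510.14907.
- Wei, C.-Y., Lee, C.-W., Zhang, M., and Luo, H. (2021). Linear last-iterate convergence in constrained saddle-point optimization. *ICLR*.
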